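\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathbb H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Sharp instability rates of reflectionless waves]{\bf Sharp instability rates of reflectionless waves\\ in the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest instability rate of reflectionless waves in the focusing NLS (nonlinear Schr\"odinger) equation whose Lax spectrum outside the imaginary axis lies in a prescribed compact real set. No periodicity is assumed and the genus may be infinite. The rate is the maximum of an explicit logarithmic potential, and it is positive exactly when the set has positive length. We also construct bounded limit-periodic waves of positive mean power with Cantor spectrum, on which linear perturbations grow at most linearly in time. The same method gives the exact rates of finite-gap waves, in closed form for the phase-repeated double-periodic waves.
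\end{abstract}

\section{Introduction}

The familiar non-decaying solutions of the focusing NLS equation
\begin{equation}\label{nls}
i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0
\end{equation}
are unstable. Their unstable modes are built from squared eigenfunctions of the Lax system \cite{FL}. This approach gives the stability spectrum of the standing periodic waves \cite{DS,DU}, and it has been applied to breathers \cite{HP}. Pelinovsky \cite{P} used it to compute numerically the instability rates of the double-periodic waves of \cite{AEK}. He found that they are generally smaller than those of the standing waves, associated the instability with the Lax spectrum outside the imaginary axis, and left waves of higher genus for further work.

At the other end of this hierarchy are solutions with infinitely many solitons \cite{Kam} and soliton gases \cite{ET,GJZZ}. Bound-state gases, whose solitons have equal velocities, model the late stage of modulational instability \cite{Gel}. We know of no earlier estimate of the instability rates of such backgrounds.

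{\em Our goal is to find sharp instability rates without any restriction on the genus.} Let $S(t,s)$ be the propagator in $L^2(\R;\C^2)$ of the linearized equations
\begin{equation}\label{lin}
\begin{aligned}
i\partial_tw_1+\tfrac12\partial_x^2w_1+2|\psi|^2w_1+\psi^2w_2&=0,\\
-i\partial_tw_2+\tfrac12\partial_x^2w_2+2|\psi|^2w_2+\bar\psi^2w_1&=0.
\end{aligned}
\end{equation}
We define the instability rate by
$$
\gamma(\psi)=\limsup_{t\to+\infty}t^{-1}\log\|S(t,0)\|,
$$
so that it accounts for every localized perturbation.

{\em The main outcome is that the largest rate among reflectionless waves with Lax spectrum in $i\R\cup K\cup(-K)$, where $K\subset[0,\infty)$ is compact, equals}
\begin{equation}\label{Gamma}
\Gamma(K)=\max_{\lambda\in K}W_K(\lambda),\qquad
W_K(\lambda)=\frac4\pi\int_K\log\left|\frac{\lambda+\mu}{\lambda-\mu}\right|\mu\,d\mu .
\end{equation}
This is Theorem \ref{thm-sharp}. Thus spectrum of zero length never produces exponential growth. Theorem \ref{thm-stable} shows that this situation occurs for bounded almost periodic waves of positive mean power, and that their perturbations can grow as slowly as those of one soliton. Along the way, Theorem \ref{thm-fg} proves the rate formula for finite-gap waves that is expected from \cite{FL,DS,P}, and turns the numerical rates of one double-periodic family into a closed formula.

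Several ideas are borrowed. The contour representation of $S$ follows Kaup's closure relation \cite{Kaup}, and compact closures of multi-solitons go back to the KdV theory \cite{Mar}. Our extremal solutions are adapted from the Talanov-type focusing of soliton ensembles \cite{BJM}. The stable waves use the limit-periodic sequences of P\"oschel \cite{Pos} and the exchange of poles between columns from \cite{DKKZ}. Standard facts on subharmonic functions can be found in \cite{Ran}.

Section 2 introduces the class of solutions, and Section 3 bounds $S$ in terms of the Lax system. Finite-gap, bound-state and limit-periodic waves are treated in Sections 4, 5 and 6. Section 7 lists what remains open.

\section{Reflectionless solutions to the NLS equation}

The Lax system for \eqref{nls} is $\varphi_x=U\varphi$, $\varphi_t=V\varphi$, where
$$
U=\begin{pmatrix}\lambda&\psi\\-\bar\psi&-\lambda\end{pmatrix},\qquad
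V=i\begin{pmatrix}\lambda^2+\frac12|\psi|^2&\frac12\psi_x+\lambda\psi\\ \frac12\bar\psi_x-\lambda\bar\psi&-\lambda^2-\frac12|\psi|^2\end{pmatrix}.
$$
For each solution $\varphi$, the vector $(\varphi_1^2,-\varphi_2^2)$ solves \eqref{lin}, and
\begin{equation}\label{mod}
\partial_x|\varphi|^2=2\re\lambda\,(|\varphi_1|^2-|\varphi_2|^2).
\end{equation}
Write $\Hh=\{\re\lambda>0\}$, $\lambda^\sharp=-\bar\lambda$, $\widehat\C=\C\cup\{\infty\}$, $E_+=\diag(1,0)$, $E_-=\diag(0,1)$ and $\sigma_3=E_+-E_-$. Let $\Phi(x,t;y,s;\lambda)$ be the fundamental matrix equal to $I$ at $(x,t)=(y,s)$. It is entire in $\lambda$, with $\det\Phi=1$ and $\Phi(\lambda^\sharp)^*=\Phi(\lambda)^{-1}$. In particular, it is unitary on $i\R$.

\begin{definition}
Let $\Sigma=\Sigma^\sharp$ be a nonempty compact set with $\Hh\setminus\Sigma$ connected. A smooth solution of \eqref{nls} on $\R^2$ belongs to $\mathcal R(\Sigma)$ if there is a smooth traceless matrix $N(x,t,\lambda)$, holomorphic on $\widehat\C\setminus\Sigma$, with
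\begin{equation}\label{N}
N_x=[U,N],\quad N_t=[V,N],\quad N^2=I,\quad N(\infty)=\sigma_3,\quad N(\lambda^\sharp)=N(\lambda)^*,
\end{equation}
such that, for $\Pi_\pm=\frac12(I\pm N)$ and $A_\pm(x,t;y,s)=\Phi(x,t;y,s)\Pi_\pm(y,s)$:
\begin{itemize}
\item[(a)] $N(x,0,\lambda)$ is bounded in $x$, uniformly on compact subsets of $\widehat\C\setminus\Sigma$;
\item[(b)] $A_+(x,0;y,0;\lambda)$ is bounded for $x\le y$, uniformly on compact subsets of $\Hh\setminus\Sigma$.
\end{itemize}
For compact $K\subset[0,\infty)$, the elements of $\mathcal B(K)=\mathcal R(K\cup(-K))$ are called {\em bound-state waves}.
\end{definition}

Holomorphy across $i\R$ is the reflectionless property. By part (iii) below, the Lax spectrum lies in $i\R\cup\Sigma$. Bounds are assumed only at $t=0$.

\begin{lemma}\label{basic}
Let $\psi\in\mathcal R(\Sigma)$ and $\vartheta=\lambda(x-y)+i\lambda^2(t-s)$.
\begin{itemize}
\item[(i)] $Y=\Phi e^{-\vartheta N(y,s)}$ is holomorphic on $\widehat\C\setminus\Sigma$, equals $I$ at $\infty$, and is unitary on $i\R\setminus\Sigma$. Moreover, $A_\pm=e^{\pm\vartheta}Y\Pi_\pm(y,s)=e^{\pm\vartheta}\Pi_\pm(x,t)Y$.
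\item[(ii)] $\|A_+(x,t;y,s;\lambda)\|=\|A_+(y,s;x,t;\lambda^\sharp)\|=\|A_-(y,s;x,t;\lambda)\|$.
\item[(iii)] On each compact subset of $\Hh\setminus\Sigma$, $\|A_+(x,0;y,0)\|\le Ce^{-c(y-x)}$ for $x\le y$ and some $c>0$. There is $r_0>\max_\Sigma|\lambda|$ such that this holds with $c=\frac12\re\lambda$ for $|\lambda|\ge r_0$, $\re\lambda\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Expanding $N_x=[U,N]$ and $N^2=I$ at $\infty$ shows that $U$ and $V$ are the polynomial parts of $\lambda N$ and $i\lambda^2N$. Since $Y_x=(U-\lambda N)Y$ and $Y_t=(V-i\lambda^2N)Y$, part (i) follows. The matrices in (ii) are related by taking the adjoint and the adjugate. For large $|\lambda|$, condition (a) gives $|\varphi_1|^2-|\varphi_2|^2\ge\frac12|\varphi|^2$ on the range of $\Pi_+$, and \eqref{mod} gives the last claim of (iii). The first claim then follows from (b) and the two-constants theorem applied to $\log\|A_+\|$.
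\end{proof}

We recall the dressing formulas for multi-solitons \cite{FT}. Take distinct $\lambda_1,\dots,\lambda_n>0$ and nonzero $b_j$, and put
$$
\theta=\lambda x+i\lambda^2t,\qquad \beta_j=\frac{\lambda-\lambda_j}{\lambda+\lambda_j},\qquad B=\prod_j\beta_j .
$$
There is a unique rational matrix $D(\lambda)$, with simple poles at $-\lambda_j$, such that $D(\infty)=I$, $D(\lambda^\sharp)^*D(\lambda)=I$, $\det D=B$, and $D(\lambda_j)$ annihilates $(e^{\theta(\lambda_j)},b_je^{-\theta(\lambda_j)})^T$. It depends continuously on these $n$ kernel lines. The matrix $De^{\theta\sigma_3}$ solves the Lax system for a solution $\psi$ with $\int|\psi|^2dx=4\sum\lambda_j$, and $N=D\sigma_3D^{-1}$ satisfies \eqref{N}.

Let $\varphi_j$ be the first column of $De^{\theta\sigma_3}$ at $\lambda_j$. The second column there is $-\varphi_j/b_j$, so
\begin{equation}\label{res}
R_j:=\operatorname{Res}_{\lambda_j}N=\frac{2\,\varphi_j\,(-\varphi_{j,2},\varphi_{j,1})}{b_jB'(\lambda_j)},\qquad
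\|\operatorname{Res}_{\lambda_j}A_+\|^2=\tfrac14\|R_j(x,t)\|\,\|R_j(y,s)\| .
\end{equation}
We call the multi-soliton {\em in-phase} if $b_jB'(\lambda_j)>0$ for all $j$.

\begin{lemma}\label{inphase}
In-phase multi-solitons with eigenvalues in $K$ belong to $\mathcal B(K)$, with bounds in {\rm(a)} and {\rm(b)} that depend only on $K$.
\end{lemma}

\begin{proof}
Let $\kappa=\max K$ and $t=0$. The vectors $\varphi_j$ are real, and \eqref{res} with \eqref{N} gives
$$
N_{12}=\sum_j\frac{2}{b_jB'(\lambda_j)}\left(\frac{\varphi_{j,1}^2}{\lambda-\lambda_j}+\frac{\varphi_{j,2}^2}{\lambda+\lambda_j}\right).
$$
This is the Cauchy transform of a positive measure on $[-\kappa,\kappa]$ of mass $\psi=\sum\|R_j\|$. Since $|N_{12}(i\kappa)|\le1$, we get $\sum\|R_j\|\le2\kappa$, which proves (a).

By \eqref{res}, the norms of the residues of $A_+$ in $\Hh$ sum to at most $\kappa$. Let $H$ be $A_+$ minus its principal parts in $\Hh$. For $x\le y$, the function $\lambda H/(\lambda+1)$ is bounded and holomorphic in $\Hh$, with norm at most $1+\kappa$ on $i\R$. The maximum principle gives (b).
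\end{proof}

\section{Growth of the linearized flow}

\begin{proposition}\label{reduce}
Let $\psi\in\mathcal R(\Sigma)$, and let $h\ge0$ be continuous on $\C$ and zero on $i\R$. Suppose that for every $\varepsilon>0$, uniformly for $\lambda$ in compact sets,
\begin{equation}\label{hyp}
\|\Phi(x,t;x,0;\lambda)\|\le C_\varepsilon e^{(h(\lambda)+\varepsilon)t},\qquad x\in\R,\quad t\ge0 .
\end{equation}
Then $\gamma(\psi)\le2\max_\Sigma h$.
\end{proposition}

\begin{proof}
By \eqref{hyp} and (a), $N$ is bounded on $|\lambda|=r_0$ for bounded $t\geq0$. Hence so is $\psi$, and $S(t,0)$ is well defined.

{\em Step 1: a formula for the solution.} Let $C_+$ and $C_-$ run upwards along $i\R$, with the segment $|\lambda|<r_0$ replaced by the right and left semicircle, respectively. Put
$$
A^{[2]}=\begin{pmatrix}A_{11}^2&-A_{12}^2\\-A_{21}^2&A_{22}^2\end{pmatrix}.
$$
Up to signs, this is a submatrix of $A^{\otimes2}=A\otimes A$. For $f\in C_c^\infty$ and $A_\pm=A_\pm(x,t;y,0;\lambda)$, define
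\begin{equation}\label{green}
w(x,t)=\frac1{\pi i}\sum_\pm\pm\int_{C_\pm}\int_\R A_\pm^{[2]}\sigma_3f(y)\,dy\,d\lambda .
\end{equation}
By Lemma \ref{basic}(i) and integration by parts in $y$, the inner integrals decay rapidly along $i\R$, together with their derivatives in $(x,t)$. So $w$ is a smooth solution of \eqref{lin}.

The entries of $\Phi^{[2]}-A_+^{[2]}-A_-^{[2]}$ are $\pm2(A_+)_{jk}(A_-)_{jk}$. By Lemma \ref{basic}(i), they are holomorphic for $|\lambda|\ge r_0$ and $O(\lambda^{-2})$ at infinity. Since $\Phi$ is entire, $A_+^{[2]}+A_-^{[2]}$ has zero integral over $|\lambda|=r_0$. We may therefore interchange $C_+$ and $C_-$ in the part $y<x$ of \eqref{green}, and we do so from now on.

At $t=0$, for $\C^4$-valued test functions $f$,
\begin{equation}\label{closure}
\int_{C_\pm}\int_x^\infty A_\pm^{\otimes2}f\,dy\,d\lambda+\int_{C_\mp}\int_{-\infty}^xA_\pm^{\otimes2}f\,dy\,d\lambda=\pi i\,E_\pm^{\otimes2}f(x),
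\end{equation}
where the contours are truncated at $|\lambda|=R\to\infty$. To see this, deform each contour to the semicircle $|\lambda|=R$ on its own side. Integration by parts shows that the inner integral equals $(2\lambda)^{-1}E_\pm^{\otimes2}f(x)+O(\lambda^{-2})$ on the right semicircle, and has the opposite leading term on the left one. Identity \eqref{closure} gives $w(x,0)=f(x)$.

{\em Step 2: bounded $\lambda$.} Fix $\varepsilon>0$ and put $h_*=\max_\Sigma h$. The subharmonic function $\log\|Y(x,t;x,0;\lambda)\|$ vanishes on $i\R\setminus\Sigma$ and is at most $C(1+t)$ on $|\lambda|=r_0$. Comparison with the harmonic measure of the semicircles bounds it by $C(1+t)/|\lambda|$ outside. Choose $r>2r_0$ so that
\begin{equation}\label{Ybound}
\|Y(x,t;x,0;\lambda)\|\le Ce^{\varepsilon t}\quad\text{for }|\lambda|=r/2 .
\end{equation}
Take $\chi\in C_c^\infty(-2r,2r)$ with $0\le\chi\le1$ and $\chi=1$ on $[-r,r]$. Extend it by $\tilde\chi(\xi+i\eta)=\chi(\eta)-i\xi\chi'(\eta)$, so that $\bar\partial\tilde\chi=\frac12\xi\chi''(\eta)$. Let $\mathcal N$ be a polygonal neighbourhood of $\Sigma\cup i\R$ that is a thin strip for $|\lambda|\ge r_0$ and satisfies $h\le h_*+\varepsilon$ on $\overline{\mathcal N}\cap\{|\eta|\le2r\}$.

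For $x\le y$, Stokes' formula turns $\int_{C_+}\tilde\chi A_+^{\otimes2}d\lambda$ into an integral over $\partial\mathcal N\cap\Hh$ plus an area integral of $\bar\partial\tilde\chi\,A_+^{\otimes2}$ over $\mathcal N\cap\Hh$. Write $A_+(x,t;y,0)=\Phi(x,t;x,0)A_+(x,0;y,0)$ and use \eqref{hyp} and Lemma \ref{basic}(iii). The two integrals are bounded by
$$
Ce^{2(h_*+2\varepsilon)t}\Big(e^{-c|x-y|}+\int_0^1\xi e^{-\xi|x-y|}d\xi\Big)\le\frac{Ce^{2(h_*+2\varepsilon)t}}{(1+|x-y|)^2}.
$$
By Lemma \ref{basic}(ii), the same argument applies to $A_-$ and to $x>y$. The part of \eqref{green} with weight $\tilde\chi$ thus has operator norm at most $Ce^{2(h_*+2\varepsilon)t}$ in $L^2$.

{\em Step 3: large $\lambda$.} For $\lambda=i\eta$ with $|\eta|\ge r$, we have $A_+(x,0;y,0)=\varphi(x)\varphi(y)^*$, where $\varphi$ is a Lax solution of unit length. Set
$$
(\mathcal Tg)(x)=\int_\R\sqrt{1-\chi(\eta)}\;g(\eta)\,\varphi(x,i\eta)^{\otimes2}\,d\eta .
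$$
By \eqref{closure} and Step 2 at $t=0$, the operator $\mathcal T\mathcal T^*$ is $\pi E_+^{\otimes2}$ plus an integral operator with kernel $O((1+|x-y|)^{-2})$. Hence $\mathcal T$ is bounded in $L^2$.

By \eqref{Ybound}, $Y(x,t;x,0;\lambda)^{\otimes2}=\sum_{m\ge0}Y_m(x,t)\lambda^{-m}$ with $\|Y_m\|\le Ce^{2\varepsilon t}(r/2)^m$. The operator with kernel $\int(1-\chi)A_+(x,t;y,0)^{\otimes2}d\eta$ equals
$$
\sum_{m\ge0}Y_m\,\mathcal T\,\lambda^{-m}e^{2i\lambda^2t}\,\mathcal T^*,
$$
and so has norm at most $Ce^{2\varepsilon t}$. The same holds for $A_-$.

Altogether, $\|w(t)\|\le Ce^{2(h_*+2\varepsilon)t}\|f\|$. Solutions of \eqref{lin} that are locally bounded in time with values in $L^2$ are unique, so $w(t)=S(t,0)f$.
\end{proof}

\section{Instability of finite-gap and double-periodic waves}

A finite-gap wave of genus $g$ has a traceless polynomial Lax matrix $\mathcal L=\lambda^{g+1}\sigma_3+\cdots$ that satisfies the two differential equations in \eqref{N}, together with
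$$
\mathcal L(\lambda^\sharp)=(-1)^{g+1}\mathcal L(\lambda)^*,\qquad \mathcal L^2=P(\lambda)I,\qquad P=\prod_{j=0}^g(\lambda-\lambda_j)(\lambda+\bar\lambda_j),
$$
where the $\lambda_j\in\Hh$ are distinct. Both double-periodic families in \cite{P} are of this type with $g=2$ \cite{CPW}.

On the curve $\nu^2=P(\lambda)$ there are unique real functions $p$ and $\omega$ with the following properties. They are harmonic at finite points and odd under the exchange of sheets, and $p-\re\lambda$ and $\omega-\re(i\lambda^2)$ are bounded at the infinity where $\nu\sim\lambda^{g+1}$. They are the real parts of the quasi-momentum and the quasi-energy. Let $\Sigma$ be the closure of $\{\lambda\notin i\R:p=0\}$.

\begin{theorem}\label{thm-fg}
Every finite-gap wave belongs to $\mathcal R(\Sigma)$ and has $\gamma(\psi)=2\max_\Sigma|\omega|$. If all $\lambda_j$ are real, then $\Sigma=K\cup(-K)$ with $K=\{\lambda\ge0:P(\lambda)\le0\}$, and
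\begin{equation}\label{fg}
\gamma(\psi)=\frac4\pi\max_{\lambda\in K}\int_KG_O(\lambda,\mu)\,\mu\,d\mu .
\end{equation}
Here $G_O$ is the Green function of $O=(\Hh\setminus\R)\cup\operatorname{int}K$, normalized by $-\Delta G_O=2\pi\delta$.
\end{theorem}

\begin{proof}
By uniqueness, $p$ and $\omega$ are odd under the reflection of the curve that fixes the points over $i\R$. So they vanish over $i\R$, and the two bounded differences above vanish at infinity. For $A=\frac12\Phi\,(I+\mathcal L(y,s)/\nu)$ we claim that
\begin{equation}\label{BA}
\|A(x,t;y,s)\|\le e^{(x-y)p+(t-s)\omega}\prod_j\left|\frac{\lambda+\bar\lambda_j}{\lambda-\lambda_j}\right|^{1/2},\qquad\re\lambda\ge0 .
\end{equation}
The logarithm of the ratio of the two sides is subharmonic over $\Hh$, including at the branch points, since $\nu A$ is holomorphic. It vanishes over $i\R$. It tends to zero at both infinities by the argument of Lemma \ref{basic}(i), which is local there. The maximum principle proves \eqref{BA}.

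For large $|\lambda|$ we have $|p|=|\re\lambda|(1+O(|\lambda|^{-2}))$, so $\Sigma$ is compact. By the maximum principle, $\Hh\setminus\Sigma$ has no bounded component and is therefore connected. Take $N=\mathcal L/\nu$ on the sheet where $p\re\lambda>0$. Then \eqref{BA} gives (a) and (b). It also gives \eqref{hyp} with $h=|\omega|$, where near a branch point we apply the maximum principle to $\Phi$ on a small disc. Hence $\gamma\le2\max_\Sigma|\omega|$.

Conversely, let $\lambda\in\Sigma\cap\Hh$ not be a branch point, and choose the sheet with $\omega\ge0$. Using \eqref{BA} in both directions gives a Lax solution with $|\varphi(x,t)|\asymp e^{\omega t}$ uniformly in $x$. Multiply $(\varphi_1^2,-\varphi_2^2)$ by a cut-off of width $R$. The result has norm $\asymp R^{1/2}e^{2\omega t}$ and solves \eqref{lin} up to $O(R^{-1/2})$ in $L^2$ on bounded time intervals. Letting $R\to\infty$ gives $\|S(t,0)\|\ge ce^{2\omega t}$. Such $\lambda$ are dense in $\Sigma\cap\Hh$.

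For real $\lambda_j$ we can write down $p$ and $\omega$ on $\Hh\setminus K$. The function $p$ is the positive harmonic function that vanishes on $K\cup i\R$ and has $p-\re\lambda$ bounded, and
$$
\omega=-\operatorname{sgn}(\im\lambda)\Big(|\im\lambda^2|+\frac2\pi\int_KG_O(\lambda,\mu)\mu\,d\mu\Big).
$$
Indeed, the bracket is harmonic in $O$, even in $\im\lambda$, and zero on $\partial O$. So both functions extend to the curve by reflection and have the defining properties. This gives \eqref{fg}.
\end{proof}

Green functions increase with the domain, so the rate \eqref{fg} increases strictly with $K$. In other words, opening a gap in a real spectrum lowers the instability rate.

The phase-repeated double-periodic wave is
\begin{equation}\label{solB}
\psi=k\,\frac{{\rm cn}(t;k)\,{\rm cn}(X;\tilde k)+i\sqrt{1+k}\,{\rm sn}(t;k)\,{\rm dn}(X;\tilde k)}{\sqrt{1+k}\,{\rm dn}(X;\tilde k)-{\rm dn}(t;k)\,{\rm cn}(X;\tilde k)}\,e^{it},
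\end{equation}
where $X=\sqrt{1+k}\,x$, $\tilde k^2=(1-k)/(1+k)$ and $0<k<1$. Its polynomial is $P=(\lambda^2-1)(\lambda^4-\lambda^2+k^2/4)$ \cite{CPW}. In the variable $z=\lambda^2-\frac12$, the set $K$ becomes $k'/2\le|z|\le1/2$, where $k'=\sqrt{1-k^2}$, and
$$
d\omega=\re\frac{i(z^2-c)\,dz}{\sqrt{(z^2-1/4)(z^2-k'^2/4)}} .
$$
The constant $c$ makes the integral over each band vanish. The substitution $z=\pm\frac12{\rm dn}(u;k)$ gives $2|\omega|=\int_0^u({\rm dn}^2-4c)\,du$, so $4c$ is the mean of ${\rm dn}^2$. Therefore
\begin{equation}\label{zeta}
\gamma=\max_uZ(u;k),
\end{equation}
where $Z$ is the Jacobi zeta function. With the unit-amplitude normalization of \cite{P}, this rate is divided by $(1+\sqrt{1+k})^2$. It is then always below $1/4$, and it tends to $0$ as $k\to0$ and to $3-2\sqrt2$ as $k\to1$.

\section{Instability of bound-state waves}

The potential $W_K$ in \eqref{Gamma} is continuous on $\overline\Hh$, harmonic in $\Hh\setminus K$, and zero on $i\R$ and at infinity. Hence $\Gamma(K)=\max_{\overline\Hh}W_K$. Note that \eqref{Gamma} is \eqref{fg} with $O$ replaced by the whole half-plane.

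\begin{theorem}\label{thm-sharp}
For every nonempty compact $K\subset[0,\infty)$,
$$
\max_{\psi\in\mathcal B(K)}\gamma(\psi)=\Gamma(K).
$$
In particular, $\mathcal B(K)$ contains a wave with $\gamma>0$ if and only if $K$ has positive Lebesgue measure.
\end{theorem}

The upper bound follows from Proposition \ref{reduce} and the next lemma, with $h=\frac12W_K+|\im\lambda^2|$ on $\overline\Hh$ and $h(\lambda^\sharp)=h(\lambda)$.

\begin{lemma}\label{apriori}
Let $\psi\in\mathcal B(K)$ and $\varepsilon>0$. For all $x$, $t$ and $\lambda\in\overline\Hh$,
$$
\log\|\Phi(x,t;x,0;\lambda)\|\le|t|\big(\tfrac12W_K(\lambda)+|\im\lambda^2|+\varepsilon\big)+C,
$$
where $C$ depends only on $K$, $\varepsilon$ and the bounds in {\rm(a)}.
\end{lemma}

\begin{proof}
Fix $x$ and $t>0$; the case $t<0$ is the same. Write $\kappa=\max K$ and $d(\lambda)=\dist(\lambda,K)$. Choose $\delta_0\le1$ so small that $K'=\{\mu\ge0:d(\mu)\le\delta_0\}$ satisfies $W_{K'}\le W_K+\varepsilon$. Define
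$$
F_{\rm in}=\log\|\Phi\|-t|\im\lambda^2|-\tfrac t2W_{K'},\qquad
F_{\rm out}=\log\|Y\|-\tfrac t2W_{K'},
$$
where $\Phi$ and $Y$ are taken at $(x,t;x,0)$.

In $\Hh$, the Laplacian of $|\im\lambda^2|$ is the measure $4\mu\,d\mu$ on the positive axis. The Laplacian of $\frac12W_{K'}$ is $-4\mu\,d\mu$ on $K'$. Thus $F_{\rm in}$ is subharmonic in $\Hh\cap\{d<\delta_0\}$, and it vanishes on $i\R$. The function $F_{\rm out}$ is subharmonic in $\Hh\setminus K$ and vanishes on $i\R\setminus K$ and at infinity.

Let $0<\delta\le\delta_0/2$. By (a), we have $\|e^{\pm i\lambda^2tN(x,0)}\|\le e^{t|\im\lambda^2|+c_\delta}$ on $\{d\ge\delta\}$, with $c_\delta\ge0$ independent of $x$ and $t$. On that set,
\begin{equation}\label{compare}
F_{\rm in}\le F_{\rm out}+c_\delta,\qquad F_{\rm out}\le F_{\rm in}+2t|\im\lambda^2|+c_\delta .
\end{equation}
Let $m$ be the maximum of $\max(F_{\rm out},0)$ on $\{d=\delta\}\cap\overline\Hh$. Then $F_{\rm out}\le m$ wherever $d\ge\delta$.

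Consider the harmonic measure of $\{d=\delta_0/2\}$ in the domain $\Hh\cap\{d>\delta_0/2\}$. On $\{d=\delta_0\}$ it is at most some $\rho<1$, and $\rho$ does not depend on $\delta$. So $F_{\rm out}\le\rho m$ on $\{d=\delta_0\}$. The first inequality in \eqref{compare} and the maximum principle give $F_{\rm in}\le\rho m+c_\delta$ throughout $\{d\le\delta_0\}$. The second inequality, on $\{d=\delta\}$, now gives
$$
m\le\rho m+2c_\delta+4(\kappa+1)\delta t .
$$
Choose $\delta$ with $4(\kappa+1)\delta\le\frac12\varepsilon(1-\rho)$. Then $m\le\frac12\varepsilon t+C$. Since $F_{\rm in}\le m+c_\delta$ on all of $\overline\Hh$, the lemma follows.
\end{proof}

\begin{proof}[Proof that the bound is attained]
If $K$ has measure zero, take $\psi=0$. Otherwise $\Gamma=\Gamma(K)>0$.

{\em Step 1: a focusing multi-soliton.} Fix a small $\varepsilon>0$ and $\lambda_*\in\Hh\setminus\R$ with $W_K(\lambda_*)>\Gamma-\varepsilon$. For $T>0$ and $\tau\in(0,2\pi)$, put
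$$
\mu_m=\Big(\frac{\tau+\pi m}{2T}\Big)^{1/2},\qquad m\ge0 .
$$
As eigenvalues, take all pairs $\{\mu_{2m},\mu_{2m+1}\}$ that are contained in $K$. There are $n=O(T)$ of them.

Let $\mathcal E=\{\mu^2:\mu\in K\}$. The measure of $\mathcal E\setminus(\mathcal E-\pi/2T)$ tends to zero as $T\to\infty$. Hence the mean over $\tau$ of $\log|B(\lambda_*)|^{-1}$ equals
$$
\frac{2T}\pi\Big(\int_{\mathcal E}\log\left|\frac{\lambda_*+\sqrt\zeta}{\lambda_*-\sqrt\zeta}\right|d\zeta+o(1)\Big)=T\big(W_K(\lambda_*)+o(1)\big).
$$
For large $T$, a set of $\tau$ of positive measure therefore has $|B(\lambda_*)|^{-1}\ge e^{(\Gamma-\varepsilon)T}$. We can choose $\tau$ in this set so that the eigenvalues avoid any given finite set. The expansion $1/B=1+\sum_j[B'(\lambda_j)(\lambda-\lambda_j)]^{-1}$ at $\lambda_*$ yields an index $j$ with
$$
|B'(\lambda_j)|^{-1}\ge e^{(\Gamma-2\varepsilon)T}.
$$

Give $\mu_m$ the constant $b=\pm(-1)^m$. Consecutive eigenvalues have opposite parity of $m$, and $B'$ alternates in sign, so one choice of the common sign makes the solution in-phase. At $(x,t)=(0,T)$, all kernel lines are spanned by the same vector $\mathbf e=(1,\pm e^{-i\tau})^T/\sqrt2$. Thus $D=I+(B-1)\mathbf e\mathbf e^*$ there. It follows that $|\varphi_j(0,T)|^2=\frac12$ and $\|R_j(0,T)\|=|B'(\lambda_j)|^{-1}$.

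The vector $w=((R_j)_{12},(R_j)_{21})$ solves \eqref{lin}, and $\|R_j\|/\sqrt2\le|w|\le\|R_j\|$. The proof of Lemma \ref{inphase} gives $|w(x,0)|\le\psi(x,0)$, so $\|w(0)\|^2=O(T)$. By \eqref{mod}, $\|w(T)\|\ge c\|R_j(0,T)\|$. Hence, for all large $T$, this multi-soliton satisfies
\begin{equation}\label{lower}
\|S(T,0)\|>e^{(\Gamma-3\varepsilon)T}.
\end{equation}

{\em Step 2: a single wave.} Let $\mathcal X$ be the closure in $C^\infty_{\rm loc}(\R^2)$ of the in-phase multi-solitons with eigenvalues in $K$. By Lemmas \ref{inphase} and \ref{apriori}, their matrices $N$ are uniformly bounded for $x\in\R$, bounded $t$, and $\lambda$ in compact subsets of $\widehat\C\setminus(K\cup(-K))$. By \eqref{N}, so are all their derivatives. Montel's theorem shows that $\mathcal X$ is compact and contained in $\mathcal B(K)$.

By Duhamel's formula, $S(T,0)$ depends strongly continuously on $\psi\in\mathcal X$. So the sets
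$$
\mathcal U_l=\{\psi\in\mathcal X:\ \|S(T,0)\|>e^{(\Gamma-1/l)T}\text{ for some }T>l\}
$$
are open. We show that they are dense. Let $\psi$ be an in-phase multi-soliton with data $(\lambda_j,b_j)$ and product $B$. By \eqref{lower}, there is an in-phase multi-soliton $\tilde\psi\in\mathcal U_l$ with data $(\tilde\lambda_j,\tilde b_j)$, product $\tilde B$, and eigenvalues distinct from the $\lambda_j$. Let $\psi^X$ have both sets of eigenvalues, with the constants
$$
b_j/\tilde B(\lambda_j)\qquad\text{and}\qquad \tilde b_jB(\tilde\lambda_j)e^{2\tilde\lambda_jX}.
$$
This solution is in-phase. As $X\to\infty$, the kernel lines at $\tilde\lambda_j$ tend to the line of $(0,1)^T$. So its dressing matrix tends to $D\diag(1,\tilde B)$, and $\psi^X\to\psi$. After translation by $X$, it tends instead to $\tilde D\diag(B,1)$, so $\psi^X(\cdot+X,\cdot)\to\tilde\psi$. The norm of $S$ is translation invariant, so $\psi^X\in\mathcal U_l$ for large $X$.

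By Baire's theorem, $\bigcap_l\mathcal U_l$ is dense in $\mathcal X$. Each of its elements has $\gamma=\Gamma$.
\end{proof}

For $K=[0,1]$, integration gives $W_K=\frac4\pi\big(\lambda+(1-\lambda^2)\operatorname{artanh}\lambda\big)$ on $K$. Therefore
$$
\Gamma([0,1])=\frac{4\xi}\pi\approx1.53,\qquad\text{where }\ \xi\tanh\xi=1,\ \ \xi>0 .
$$
The wave $e^{it}$ has this spectrum and has rate $1$. By \eqref{fg}, it is the most unstable finite-gap wave with $K\subset[0,1]$. It is not the most unstable wave in $\mathcal B([0,1])$.

\section{Stability of limit-periodic waves}

Recall that a limit-periodic function is a uniform limit of continuous periodic functions.

\begin{theorem}\label{thm-stable}
For every sufficiently large $L$ there are a Cantor set $K$ of measure zero, numbers $a_n=\frac12+O(e^{-L/16})$ in $K$, and a wave $\psi\in\mathcal B(K)$ with the following properties. It is limit-periodic in $x$ for each $t$. For all $j\in\mathbb Z$, $|x-jL|\le L/2$ and $t\in\R$,
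\begin{equation}\label{train}
\psi(x,t)=2a_j\operatorname{sech}\big(2a_j(x-jL)\big)e^{2ia_j^2t}+O(e^{-L/16}).
\end{equation}
Moreover, $\|S(t,s)\|\le C_L(1+|t-s|)$ for all $t,s\in\R$.
\end{theorem}

At $t=0$, this wave is uniformly within $O(e^{-L/16})$ of the dn-periodic wave of period $L$, which is exponentially unstable.

\begin{proof}
{\em Step 1: the data.} Put $q=e^{-L/8}$ and $d=18\sqrt q\le\frac18$. For a $2$-adic integer $\alpha=\sum\alpha_i2^i$, define
$$
a(\alpha)=\tfrac12+2d\sum_{i\ge0}\alpha_i3^{-i-1}.
$$
Let $K\subset[\frac12,\frac12+d]$ be the range of $a$. Put $a_n=a(n)$ and $\beta_n=(\lambda-a_n)/(\lambda+a_n)$. If $2^v$ is the largest power of $2$ dividing $n-m$, then $|a_n-a_m|\ge d\,3^{-v-1}$. Since $2^{l+1}$ does not divide $l!$, we obtain
\begin{equation}\label{distal}
\frac1{|a_n-a_m|}\le\frac{|n-m|^2}{\sqrt q},\qquad\prod_{i=1}^l|\beta_{n\pm i}(a_n)|^{-1}\le(18/d)^l=q^{-l/2}.
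\end{equation}
Consider the multi-soliton with eigenvalues $a_n$, $|n|\le n_0$, and
$$
b_n=e^{2a_nnL}\prod_{m<n}\beta_m(a_n)\prod_{m>n}\beta_m(a_n)^{-1}.
$$
It is in-phase. Below, absent indices are omitted, and all estimates are uniform in $n_0$ and in time.

{\em Step 2: a linear system.} Let $(\ell-1)L<x\le\ell L$, and let $j\in\{\ell-1,\ell\}$ satisfy $|x-jL|\le L/2$. Put
$$
M=D\diag\Big(\prod_{m<\ell}\beta_m,\ \prod_{m\ge\ell}\beta_m\Big)^{-1}.
$$
Then $\det M=1$, $M(\lambda^\sharp)^*M(\lambda)=I$, $N=M\sigma_3M^{-1}$ and $\psi=-2\lim_{\lambda\to\infty}\lambda M_{12}$. With $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, the columns of $M$ have the form
$$
M_1=\binom10+\sum_{m<\ell}\frac{r_m}{\lambda-a_m}+\sum_{m\ge\ell}\frac{J\bar r_m}{\lambda+a_m},\qquad
M_2=\binom01+\sum_{m\ge\ell}\frac{r_m}{\lambda-a_m}-\sum_{m<\ell}\frac{J\bar r_m}{\lambda+a_m}.
$$
The kernel conditions become
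\begin{equation}\label{system}
\begin{aligned}
r_n&=-c_nM_1(a_n),&c_n&=2a_ne^{2a_n(x-nL)+2ia_n^2t}\prod_{\ell\le m<n}\beta_m(a_n)^{-2}&&(n\ge\ell),\\
r_n&=-c_nM_2(a_n),&c_n&=2a_ne^{-2a_n(x-nL)-2ia_n^2t}\prod_{n<m<\ell}\beta_m(a_n)^{-2}&&(n<\ell).
\end{aligned}
\end{equation}
Each product has at most $|n-j|$ factors, and $|x-nL|\ge|n-j|L/2$. So \eqref{distal} gives $|c_n|\le2q^{3|n-j|}$.

Regard \eqref{system} as a real-linear system in the norm $\sum q^{-|n-j|}|r_n|$. Its $(j,j)$ block is $r\mapsto r\pm(c_j/2a_j)J\bar r$. This is the identity plus a skew map, so its inverse has norm at most $1$. Apart from the identity, every other block $(n,m)$ has weighted norm at most
$$
C(1+|n-m|)^2q^{2|n-j|+|m-j|-1/2},
$$
and these norms sum to $O(\sqrt q)$. By a Neumann series, the solution differs in norm by $O(\sqrt q)$ from the one obtained by keeping only $c_j$. The latter gives the soliton in \eqref{train}. This proves \eqref{train} for $|j|\le n_0$, and also $|r_n|\le Cq^{|n-j|}$.

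The same bounds show that the solutions converge, as $n_0\to\infty$, to the solution of the infinite system. By compactness of $\mathcal X$, the limit $\psi$ lies in $\mathcal B(K)$. Now replace $a_n$ by $a(\alpha+n)$. The resulting $\psi_\alpha(x,t)$ is continuous in $(\alpha,x)$, because each block is continuous and the tails are uniformly small. Moreover, $\psi_\alpha(x+L,t)=\psi_{\alpha+1}(x,t)$. Uniform continuity on the compact group of $2$-adic integers shows that $\psi=\psi_0$ is limit-periodic in $x$.

{\em Step 3: linear growth.} By strong convergence of the propagators, it suffices to bound $S(t,s)$ uniformly in $n_0$. For $x\le y$, put
$$
F=e^{-i\lambda^2(t-s)}A_+(x,t;y,s)=e^{\lambda(x-y)}M(x,t)E_+M(y,s)^{-1}\prod_{\ell(x)\le m<\ell(y)}\beta_m^{-1}.
$$
On the circle $\mathcal C=\{|\lambda-\frac12|=\frac14\}$, the matrix $M$ is bounded and $|\beta_m|^{-1}\le11$. Hence $\|F\|\le Ce^{-(y-x)/8}$ on $\mathcal C$ for large $L$.

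Next, $\|R_n\|$ equals $2|r_n|\,|M_1(a_n)|$ for $n\ge\ell$ and $2|r_n|\,|M_2(a_n)|$ for $n<\ell$. By \eqref{distal}, it is at most $C_L(1+|n-j|)^2q^{|n-j|}$. By \eqref{res}, the residues $\rho_n$ of $F$ at $a_n$ satisfy $\sum\|\rho_n\|\le C_Le^{-c(y-x)}$. The maximum principle gives a bound of the same form for $F-\sum\rho_n/(\lambda-a_n)$ inside $\mathcal C$.

Contract $\mathcal C$ to the curve at distance $\delta=\frac1{16}(1+|t-s|)^{-1}$ from $[\frac12,\frac12+d]$. On that curve, $|e^{2i\lambda^2(t-s)}|\le C$ and $\oint|\lambda-a_n|^{-2}|d\lambda|\le C/\delta$. Minkowski's inequality yields
\begin{equation}\label{loop}
\Big\|\oint_{\mathcal C}A_+^{\otimes2}\,d\lambda\Big\|\le C_L(1+|t-s|)e^{-c|x-y|}.
\end{equation}

Use \eqref{green} with initial time $s$, and move the contours onto $i\R$. This produces four loop integrals. By Lemma \ref{basic}(ii), each obeys \eqref{loop}, so they have operator norm $O(1+|t-s|)$.

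The integral of $A_+^{\otimes2}$ over $i\R$ is $\mathcal T_t\mathcal T_s^*$. Here $\mathcal T_t$ is defined as in Step 3 of Proposition \ref{reduce}, with $\chi=0$ and $\varphi=\varphi(x,t,i\eta)$. By \eqref{closure} at time $t$ and \eqref{loop} with $s=t$, the operator $\mathcal T_t\mathcal T_t^*$ is bounded uniformly in $t$. The same holds for $A_-$, which completes the proof.
\end{proof}

\section{Conclusion}

For bound-state waves, the largest possible instability rate is the potential \eqref{Gamma} of the real spectrum. Finite-gap waves have the smaller rate \eqref{fg}, which reduces to \eqref{zeta} for the waves \eqref{solB}. The decrease of the rates observed in \cite{P}, from constant-amplitude to standing to double-periodic waves, can continue all the way to zero: there are non-decaying almost periodic waves with no exponential instability.

All results here concern the linearized equation. We have not proved nonlinear stability of the waves in Theorem \ref{thm-stable}. The phase-alternating double-periodic waves have non-real bands. Theorem \ref{thm-fg} covers them, but we have no closed formula for their rate. The analogue of Theorem \ref{thm-sharp} for non-real spectra is also open.

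\end{document}
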